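\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Ell}{{\rm Ell}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Chern numbers of birational Calabi--Yau manifolds]
{Elliptic genus and Chern numbers of birational Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the elliptic genus accounts for all birational invariants among the Chern numbers of Calabi--Yau manifolds, in every dimension. This holds over the rationals and modulo powers of odd primes. Equivalently, after inverting $2$, Calabi--Yau manifolds up to cobordism and birational equivalence give precisely the ring of Jacobi forms. As a consequence, any Chern number of a Calabi--Yau manifold which is determined by its mirror family, or by its derived category, comes from the elliptic genus.
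\end{abstract}

\maketitle

\section{Introduction}

Birational Calabi--Yau manifolds share many numerical invariants. Batyrev \cite{Ba2} proved this for the Betti numbers, and Kontsevich's motivic integration gives it for the Hodge numbers. For Chern numbers the relevant invariant is the two-variable elliptic genus. If $X$ is a compact complex manifold with Chern roots $x_i$, it is given by
\begin{equation}\label{ell}
\Ell(X;z,\tau)=\int_X\prod_i x_i\,
\frac{\theta(\frac{x_i}{2\pi\ii}-z,\tau)}{\theta(\frac{x_i}{2\pi\ii},\tau)},
\end{equation}
where $\theta$ is the odd Jacobi theta function. When $c_1(X)=0$ this is a weak Jacobi form of weight $0$ and index $\frac12\dim X$. Borisov and Libgober \cite{BL2} and Wang \cite{Wa} proved that birational Calabi--Yau manifolds have the same elliptic genus. The elliptic genus also satisfies the McKay correspondence \cite{BL3}, and it is preserved up to sign by mirror symmetry of toric hypersurfaces \cite{BL1}.

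It is natural to ask whether any other Chern numbers behave in this way. The closest result is due to Totaro \cite{To}, building on work of H\"ohn \cite{Ho}. He showed that a Chern number which is invariant under classical flops of \emph{arbitrary} projective manifolds factors through the complex elliptic genus. He also proved a version over $\ZZ[\frac12]$ for $SU$-manifolds, that is, for smooth manifolds with a stable complex structure of trivial determinant.

These theorems do not settle the question for Calabi--Yau manifolds. A flop inside a projective manifold with trivial canonical class is heavily constrained, and a restricted class of manifolds may well have more invariants. Indeed, birational hyperk\"ahler manifolds are deformation equivalent \cite{Hu1}, so \emph{all} of their Chern numbers agree. We prove that nothing of this kind happens for holonomy $SU(n)$.

Throughout the paper, a \emph{Calabi--Yau manifold} is a simply connected smooth complex projective variety $X$ of dimension $n\geq 2$ with $K_X\cong\cO_X$ and $H^i(X,\cO_X)=0$ for $0<i<n$. In particular, products are excluded. We put $R=\ZZ[\frac12]$ and denote by $\Omega=\bigoplus_n\Omega_n$ the complex cobordism ring, graded by complex dimension. Let $C_n\subseteq\Omega_n\otimes R$ be the $R$-span of the classes of Calabi--Yau $n$-folds. Let $B_n\subseteq C_n$ be the $R$-span of the differences $[X']-[X]$ for birational Calabi--Yau $n$-folds $X$ and $X'$. Finally, let $J=R[x_2,x_3,x_4]$, with $\deg x_i=i$, be the ring of Jacobi forms recalled in Section \ref{sec.cob}. Our main result, Theorem \ref{main}, says that for every $n\geq 2$ the sequence
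\begin{equation}\label{exact}
0\longrightarrow B_n\longrightarrow C_n\xrightarrow{\ \Ell\ }J_n\longrightarrow 0
\end{equation}
is exact. Thus a combination of Chern numbers, or a congruence between them to an odd modulus, is a birational invariant of Calabi--Yau manifolds if and only if it can be read off from the elliptic genus.

The proof has two ingredients. The first is a family of toric flops $V_{m,r}\dashrightarrow V'_{m,r}$ between manifolds whose anticanonical systems are free and contract nothing except the flopping loci. These are algebraic counterparts of the twisted projective bundles of \cite{Ho,To}. To keep the anticanonical class positive we use the smallest possible twisting, and we obtain enough examples by letting the codimension $r$ of the flop vary. The second ingredient is the Conner--Floyd operator $\partial$, which sends a manifold to its anticanonical divisor \cite{CF}. Limonchenko, L\"u and Panov \cite{LLP} used anticanonical divisors in products of projective spaces to build generators of the $SU$-cobordism ring. Here $\partial$ serves as a substitute for taking products, which are not Calabi--Yau, and so allows us to exhibit an ideal inside $\bigoplus_nB_n$. The last step, as in \cite{To}, is to recognize polynomial generators by their Milnor numbers.

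This work was motivated by the suggestion in \cite[Section 7]{BL3} that elliptic genera should be connected with derived categories. The strongest such statement would be that derived equivalent manifolds always have the same elliptic genus. We have not been able to prove this, and our result is a narrower one. It gives the converse half for Calabi--Yau manifolds: no Chern number outside the elliptic genus is a derived invariant. The two halves meet in dimensions at most $6$.

The paper is organized as follows. Section \ref{sec.cob} recalls the facts on cobordism that we need. In Section \ref{sec.flop} we construct the toric flops and compute their Milnor numbers. In Section \ref{sec.cy} we pass to anticanonical divisors, and in Section \ref{sec.main} we prove the main theorem. Section \ref{sec.app} contains the applications to mirror symmetry and derived categories, and Section \ref{sec.open} lists some open questions. An arithmetic lemma is proved in the Appendix.

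\section{$SU$-cobordism and the elliptic genus}\label{sec.cob}

The results in this section are known. Our main references are \cite{St}, \cite{CLP} and \cite[Section 3]{To}.

The \emph{Milnor number} of a stably complex manifold $M$ of complex dimension $n$ with Chern roots $x_i$ is $s_n(M)=\int_M\sum_ix_i^n$. It vanishes on products of manifolds of positive dimension. The ring $\Omega\otimes\QQ$ is a polynomial ring with one generator in each positive degree, and any classes with nonzero Milnor numbers may be taken as the generators. The projective spaces are one such choice.

\begin{definition}
A \emph{basic manifold} is a finite product of projective spaces and of smooth hypersurfaces of bidegree $(1,1)$ in $\PP^i\times\PP^j$, where $i,j\geq1$. A point is allowed.
\end{definition}

A basic manifold $F$ is simply connected, has very ample anticanonical bundle, and satisfies $H^i(F,\cO_F)=0$ for $i>0$.

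\begin{theorem}[Milnor, Novikov; see \cite{St}]\label{milnor}
The classes of basic manifolds generate $\Omega$ as an abelian group.
\end{theorem}

After inverting $2$, the $SU$-cobordism ring embeds into $\Omega\otimes R$. We denote its image by $S=\bigoplus_nS_n$. Clearly $C_n\subseteq S_n$. For $n\geq 2$ we put $\mu_n=p$ if one of $n$ and $n+1$ is a power of an odd prime $p$, and $\mu_n=1$ otherwise.

\begin{theorem}[Novikov \cite{No}; see also \cite{CLP}]\label{novikov}
The ring $S$ is a polynomial ring over $R$ with one generator in each degree $n\geq2$. One has $s_n(S_n)=\mu_nR$, and any elements $y_n\in S_n$ with $s_n(y_n)=\mu_n$ form a system of polynomial generators.
\end{theorem}

We regard the elliptic genus as a homomorphism of graded rings, by remembering the dimension of the manifold. On $SU$-manifolds of dimension $n$, formula \eqref{ell} differs from the normalization of \cite{To} by the $n$-th power of a fixed nonzero function. This does not affect the kernel.

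\begin{theorem}[H\"ohn \cite{Ho}; see {\cite[Section 3]{To}}]\label{hohn}
The image $J$ of $S$ under the elliptic genus is a polynomial ring $R[x_2,x_3,x_4]$ with $\deg x_i=i$. It is the ring of Jacobi forms over $R$ in the sense of \cite{To}.
\end{theorem}

\begin{corollary}\label{inj}
For any polynomial generators $y_n$ of $S$, the elliptic genus maps the subring $R[y_2,y_3,y_4]$ isomorphically onto $J$.
\end{corollary}

\begin{proof}
The subring contains $S_n$ for $n\leq4$, so its image contains $x_2$, $x_3$ and $x_4$. In each degree we thus have a surjection between free $R$-modules of the same finite rank.
\end{proof}

Recall that smooth projective varieties are \emph{$K$-equivalent} if their canonical classes have the same pullback to a common smooth birational model. This holds for birational Calabi--Yau manifolds, and also for any two small resolutions of a Gorenstein variety.

\begin{theorem}[\cite{BL2}, \cite{Wa}]\label{kequiv}
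$K$-equivalent smooth projective varieties have the same elliptic genus.
\end{theorem}

For a closed stably complex manifold $M$, let $\partial M$ be the zero locus of a transversal section of $\det TM$. This defines an additive map $\partial\colon\Omega_{n+1}\to\Omega_n$, see \cite{CF}. If $M$ is an $SU$-manifold and $N$ is arbitrary, then $\det T(M\times N)$ is pulled back from $N$. Hence
\begin{equation}\label{linear}
\partial([M][N])=[M]\,\partial[N].
\end{equation}

\section{A family of toric flops}\label{sec.flop}

All projective bundles in this paper parametrize lines. We fix integers $m\geq1$ and $r\geq2$, and put $n=m+2r-1$. On $\PP^m$ consider the bundles
$$
A=\cO(-1)\oplus\cO^{\oplus(r-1)},\qquad B=\cO^{\oplus r},\qquad
\cE=(A\otimes B)\oplus\cO.
$$
Let $Z\subset\PP(\cE)$ consist of the points $[t:w]$ for which the tensor $t\in A\otimes B$ has rank at most one. The variety $Z$ is a bundle over $\PP^m$ of projective cones over $\PP^{r-1}\times\PP^{r-1}$. It is normal of dimension $n$, and its singular locus is the section $\Sigma=\{t=0\}\cong\PP^m$.

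\begin{definition}
Let $\ell_A$ and $\ell_B$ be the tautological line bundles on $\PP(A)$ and $\PP(B)$. We set
$$
V=V_{m,r}=\PP_{\PP(A)}\big((\ell_A\otimes B)\oplus\cO\big),\qquad
V'=V'_{m,r}=\PP_{\PP(B)}\big((A\otimes\ell_B)\oplus\cO\big),
$$
and $\delta_{m,r}=[V']-[V]\in\Omega_n$.
\end{definition}

Both $V$ and $V'$ are smooth projective toric varieties, and both map onto $Z$. A nonzero tensor of rank one determines a line in each factor, so these maps are isomorphisms over $Z\setminus\Sigma$. The preimage of $\Sigma$ in $V$ is $\PP(A)$, with normal bundle $\ell_A\otimes B$. Its preimage in $V'$ is $\PP(B)$, with normal bundle $A\otimes\ell_B$. Both have codimension $r$. The blowups of $V$ and $V'$ along these loci are both equal to the bundle $\PP((\ell_A\otimes\ell_B)\oplus\cO)$ over $\PP(A)\times_{\PP^m}\PP(B)$. In other words, $V\dashrightarrow V'$ is a \emph{standard flop} with base $\Sigma$.

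Let $h$ be the hyperplane class of $\PP^m$ and let $\zeta=c_1(\cO_{\PP(\cE)}(1))$. We use the same letters for their pullbacks. We define classes $x$ and $y$ with $x+y=\zeta$ on both varieties, by putting $x=-c_1(\ell_A)$ on $V$ and $y=-c_1(\ell_B)$ on $V'$. The Euler sequences show that the total Chern classes of $V$ and $V'$ are given by the same expression
\begin{equation}\label{chern}
(1+h)^{m+1}(1+x-h)(1+x)^{r-1}(1+y)^r(1+\zeta).
\end{equation}

\begin{lemma}\label{ample}
The anticanonical bundles of $V$ and $V'$ are the pullbacks of one very ample line bundle on $Z$. In particular, $Z$ is Gorenstein and $\int_Vc_1^n=\int_{V'}c_1^n$.
\end{lemma}

\begin{proof}
By \eqref{chern}, the first Chern class of either variety is $mh+(r+1)\zeta$. The bundle $\cE^*$ is globally generated, so $\PP(\cE)$ embeds into a product $\PP^m\times\PP^K$ in such a way that $h$ and $\zeta$ are the two hyperplane classes. Since $m\geq1$, the class $mh+(r+1)\zeta$ is very ample on $\PP(\cE)$. The corresponding bundle is anticanonical on $Z\setminus\Sigma$, and $\Sigma$ has codimension at least two, so $Z$ is Gorenstein. The last claim follows from the projection formula.
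\end{proof}

\begin{proposition}\label{sn}
Put $j=2r-2$. Then $s_n(\delta_{m,r})=(-1)^{m+r-1}d_{n,j}$, where
$$
d_{n,j}=
\begin{cases}
\binom{n-1}{j}-1&\text{if $n$ is odd},\\[2pt]
\binom{n-1}{j}-(j+1)&\text{if $n$ is even}.
\end{cases}
$$
\end{proposition}

\begin{proof}
By \eqref{chern}, the Milnor number of either variety is the integral of
$$
(m+1)h^n+(x-h)^n+(r-1)x^n+ry^n+\zeta^n.
$$
Here $h^n=0$. The integral of $\zeta^n$ can be computed on $Z$, so it cancels in the difference. For the other terms we use the standard formula for a projective bundle $\PP(E)$, where $E$ has Chern roots $e_i$ and $\xi=c_1(\cO(1))$. The pushforward of a polynomial $g(\xi)$ is the coefficient of $\xi^{-1}$ in the expansion of $g(\xi)/\prod_i(\xi+e_i)$ at infinity. This coefficient is unchanged by a shift of the variable.

On $V$ the classes $x$ and $x-h$ come from $\PP(A)$, whose dimension $m+r-1$ is less than $n$. So only $y^n$ contributes. For the bundle $V\to\PP(A)$ the denominator is $y^r(y+x)$, hence $y^n$ pushes forward to $(-x)^{m+r-1}$. For the bundle $\PP(A)\to\PP^m$ the denominator is $(x-h)x^{r-1}$, hence $x^{m+r-1}$ pushes forward to $h^m$. Therefore
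$$
\int_Vy^n=(-1)^{m+r-1}.
$$

On $V'$ we have $y^n=0$. The denominator for the bundle $V'\to\PP(B)=\PP^m\times\PP^{r-1}$ is $(x-h)x^{r-1}(x+y)$. The pushforwards of $x^n$ and $(x-h)^n$ are thus
$$
\sum_{a+b=m+r-1}h^a(-y)^b
\qquad\text{and}\qquad
\sum_{a+b=m+r-1}\binom{n-1}{a}(-h)^a(-y)^b.
$$
We take the coefficient of $h^my^{r-1}$ and use $n-1-m=j$ to get
$$
\int_{V'}x^n=(-1)^{r-1},\qquad
\int_{V'}(x-h)^n=(-1)^{m+r-1}\binom{n-1}{j}.
$$
Consequently,
$$
s_n(V')-s_n(V)=(-1)^{m+r-1}\Big(\binom{n-1}{j}+(-1)^m(r-1)-r\Big).
$$
It remains to note that $m$ is even exactly when $n$ is odd.
\end{proof}

For a fixed $n$, the conditions $m\geq1$ and $r\geq2$ allow $j$ to be any even integer with $2\leq j\leq n-2$. So Lemma \ref{gcd} of the Appendix gives the following.

\begin{corollary}\label{enough}
For every $n\geq5$ there is an $R$-linear combination of the classes $\delta_{m,r}$ with $m+2r-1=n$ whose Milnor number is $\mu_n$.
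\end{corollary}

\section{Anticanonical divisors}\label{sec.cy}

In this section we turn the toric flops into flops of Calabi--Yau manifolds.

\begin{lemma}\label{cy}
Let $W$ be a simply connected smooth projective variety of dimension $d\geq3$ with $H^i(W,\cO_W)=0$ for $i>0$. Let $\pi\colon W\to\PP^N$ be a morphism with $\pi^*\cO(1)\cong K_W^{-1}$. Assume that $\pi$ embeds an open subset $U\subseteq W$ whose complement has codimension at least two. Then for a general hyperplane $H$, the variety $X=\pi^{-1}(H)$ is a Calabi--Yau manifold, and $[X]=\partial[W]$.
\end{lemma}

\begin{proof}
By Bertini's theorem $X$ is smooth. It represents $\partial[W]$ by definition, and $K_X$ is trivial by adjunction. Serre duality gives $H^i(W,K_W)=0$ for $i<d$. The sequence
$$
0\to K_W\to\cO_W\to\cO_X\to0
$$
then shows that $X$ is connected and that $H^i(X,\cO_X)=0$ for $0<i<d-1$.

The set $U$ is simply connected, because its complement has codimension at least two. By the Lefschetz theorem for quasiprojective varieties \cite[Part II]{GM}, a general hyperplane section of a smooth connected locally closed subvariety of $\PP^N$ of dimension at least three has the same fundamental group as the subvariety. Hence $U\cap X$ is simply connected. It is a dense Zariski open subset of the smooth variety $X$, so its fundamental group surjects onto that of $X$.
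\end{proof}

\begin{proposition}\label{pairs}
Let $F$ be a basic manifold, and let $m\geq1$ and $r\geq2$. There exist Calabi--Yau manifolds $X\subset F\times V_{m,r}$ and $X'\subset F\times V'_{m,r}$ such that
$$
[X']-[X]=\partial([F]\,\delta_{m,r}).
$$
They are related by a standard flop. In particular, they are birational and have equivalent bounded derived categories of coherent sheaves.
\end{proposition}

\begin{proof}
By Lemma \ref{ample}, the anticanonical bundle of $F\times Z$ gives an embedding into some $\PP^N$. Choose a general hyperplane $H$, and let $X$ and $X'$ be its preimages in $F\times V$ and $F\times V'$. Lemma \ref{cy} applies to both products, with $U=F\times(Z\setminus\Sigma)$. This shows that $X$ and $X'$ are Calabi--Yau and gives the formula.

The hyperplane $H$ meets $F\times\Sigma$ transversally in a smooth variety $T$. It follows that $X$ is transversal to $F\times\PP(A)$ and that $X'$ is transversal to $F\times\PP(B)$. The two intersections are $\PP(A|_T)$ and $\PP(B|_T)$, with normal bundles $\ell_A\otimes B$ and $A\otimes\ell_B$. The blowups of $X$ and $X'$ along them are both equal to the preimage of $H$ in the common blowup of $F\times V$ and $F\times V'$. Thus $X\dashrightarrow X'$ is a standard flop with base $T$.

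Standard flops induce derived equivalences. This is due to Bondal and Orlov \cite{BO}; see \cite{BFR} for the case of an arbitrary smooth base.
\end{proof}

\begin{lemma}\label{double}
If $n=m+2r-1$, then
$s_n\big(\partial([\PP^1]\,\delta_{m,r})\big)=2s_n(\delta_{m,r})$.
\end{lemma}

\begin{proof}
Let $M$ be a complex manifold of dimension $n\geq2$ with Chern roots $x_i$. Put $c=c_1(\PP^1\times M)=2u+c_1(M)$, where $u$ is the class of a point on $\PP^1$. The normal bundle of $\partial(\PP^1\times M)$ has first Chern class $c$, and $u^2=0$. Therefore
$$
s_n(\partial(\PP^1\times M))
=\int_{\PP^1\times M}c\,\Big(\sum_ix_i^n-c^n\Big)
=2s_n(M)-2(n+1)\int_Mc_1^n.
$$
By Lemma \ref{ample}, the last term is the same for $M=V$ and $M=V'$.
\end{proof}

\begin{example}
Take $m=r=2$ and $F=\PP^1$. Proposition \ref{pairs} gives birational Calabi--Yau fivefolds $X$ and $X'$. By Proposition \ref{sn} and Lemma \ref{double} we have $s_5(X')-s_5(X)=-10$. When $c_1=0$, the Milnor number is $s_5=5(c_5-c_2c_3)$. The Euler numbers of $X$ and $X'$ agree, so
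$$
c_2c_3[X']=c_2c_3[X]+2.
$$
\end{example}

\section{Main theorem}\label{sec.main}

\begin{theorem}\label{main}
Let $n\geq2$. Then $C_n=S_n$, and the sequence \eqref{exact} is exact. Moreover, $B_n$ is spanned over $R$ by the differences $[X']-[X]$ for the pairs of dimension $n$ constructed in Proposition \ref{pairs}.
\end{theorem}

\begin{proof}
Let $M$ be an $SU$-manifold of complex dimension $n$. By Theorem \ref{milnor} we can write $[M]=\sum_ia_i[F_i]$ with $a_i\in\ZZ$ and with basic manifolds $F_i$. Since $\partial[\PP^1]=2$, equation \eqref{linear} gives
$$
2[M]=\partial([\PP^1][M])=\sum_ia_i\,\partial[\PP^1\times F_i].
$$
By Lemma \ref{cy}, each $\partial[\PP^1\times F_i]$ is the class of a Calabi--Yau manifold. Hence $C_n=S_n$, and the elliptic genus maps $C_n$ onto $J_n$ by Theorem \ref{hohn}.

Let $P=\bigoplus_nP_n$ be the $R$-span of all classes $\partial(\alpha\,\delta_{m,r})$ with $\alpha\in\Omega$, $m\geq1$ and $r\geq2$. By Theorem \ref{milnor} it is enough to let $\alpha$ run over the basic manifolds. So $P$ is spanned by the differences from Proposition \ref{pairs}. Together with Theorem \ref{kequiv}, this gives
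\begin{equation}\label{chain}
P_n\subseteq B_n\subseteq\ker(\Ell\colon S_n\to J_n).
\end{equation}
We have to show that the two outer terms are equal.

First, $P$ is an ideal of $S$. Indeed, for an $SU$-manifold $M$, equation \eqref{linear} gives
$$
[M]\,\partial(\alpha\,\delta_{m,r})=\partial([M]\,\alpha\,\delta_{m,r})\in P.
$$
Second, for every $k\geq5$ there is an element $y_k\in P_k$ with $s_k(y_k)=\mu_k$. This follows from Corollary \ref{enough} and Lemma \ref{double}, because $2$ is invertible in $R$. We also choose $y_k\in S_k$ with $s_k(y_k)=\mu_k$ for $k=2,3,4$. By Theorem \ref{novikov}, we have $S=R[y_2,y_3,y_4,y_5,\ldots]$.

Now let $\beta\in S_n$ have zero elliptic genus. Write $\beta=\beta_0+\beta_1$, where $\beta_0\in R[y_2,y_3,y_4]$ and $\beta_1$ lies in the ideal generated by the $y_k$ with $k\geq5$. Then $\beta_1\in P_n$, so $\Ell(\beta_1)=0$ by \eqref{chain}. It follows that $\Ell(\beta_0)=0$, and Corollary \ref{inj} forces $\beta_0=0$. Thus $\beta\in P_n$, as required.
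\end{proof}

Let $\Lambda$ be an $R$-module, for example $\QQ$, or $\ZZ/p^k\ZZ$ with $p$ odd. By a \emph{$\Lambda$-valued Chern number} of Calabi--Yau $n$-folds we mean an $R$-linear map $f\colon S_n\to\Lambda$. For $\Lambda=\QQ$ these are the rational linear combinations of the usual Chern numbers. We call $f$ \emph{elliptic} if it factors through $\Ell\colon S_n\to J_n$.

\begin{corollary}\label{birational}
A $\Lambda$-valued Chern number takes equal values on all pairs of birational Calabi--Yau $n$-folds if and only if it is elliptic.
\end{corollary}

\begin{remark}
The rank of $S_n$ is the number of partitions of $n$ into parts at least $2$, which grows faster than any polynomial. The rank of $J_n$ is the number of partitions of $n$ into parts $2$, $3$ and $4$, which grows quadratically. For $n=5,6,7,8$ the former equals $2,4,4,7$ and the latter equals $1,3,2,4$.
\end{remark}

\section{Mirror symmetry and derived categories}\label{sec.app}

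A reflexive polytope $\Delta$ defines a Gorenstein toric Fano variety $\PP_\Delta$. By a \emph{Batyrev manifold of type $\Delta$} we mean a Calabi--Yau manifold which is a general anticanonical divisor in a smooth projective crepant toric resolution of $\PP_\Delta$. Its mirror family \cite{Ba1} is built from the dual polytope, and so depends only on $\Delta$. By \cite{BL1}, the elliptic genus of a Batyrev manifold equals that of its mirror up to sign. The next result shows that no further Chern number can be recovered from the mirror family, by any formula at all.

\begin{theorem}\label{mirror}
A rational Chern number $f$ takes equal values on all pairs of $n$-dimensional Batyrev manifolds of the same type if and only if it is elliptic.
\end{theorem}

\begin{proof}
In two resolutions of $\PP_\Delta$, the preimages of one general anticanonical divisor are birational. So the ``if'' part follows from Theorem \ref{kequiv}.

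Conversely, let $F$ be a product of projective spaces. By Lemma \ref{ample}, the variety $F\times Z$ is a Gorenstein toric Fano variety, and $F\times V$ and $F\times V'$ are projective crepant toric resolutions of it. The manifolds $X$ and $X'$ of Proposition \ref{pairs} are therefore Batyrev manifolds of the same type, so $f$ vanishes on $\partial([F]\,\delta_{m,r})$. Such $F$ span $\Omega\otimes\QQ$. By Theorem \ref{main}, $f$ vanishes on the kernel of the elliptic genus.
\end{proof}

\begin{theorem}\label{derived}
If a $\Lambda$-valued Chern number takes equal values on all pairs of derived equivalent Calabi--Yau $n$-folds, then it is elliptic. The converse holds for $n\leq6$.
\end{theorem}

\begin{proof}
The pairs of Proposition \ref{pairs} are derived equivalent, and by Theorem \ref{main} their differences span the kernel of the elliptic genus. This proves the first claim.

For the converse we must show that derived equivalent Calabi--Yau manifolds of dimension $n\leq6$ have the same elliptic genus. Consider the Euler number $e$, the Todd genus $\chi(\cO)$ and the signature $\sigma$. All three are specializations of the $\chi_y$-genus, so they are elliptic. They are also derived invariants of Calabi--Yau manifolds. Indeed, $\chi(\cO)=1+(-1)^n$. A derived equivalence induces an isomorphism of rational cohomology which preserves the parity of degrees and the Mukai pairing \cite[Section 5.2]{Hu2}, so it preserves $e$. For even $n$, the Mukai pairing on $H^{\rm even}(X,\RR)$ is symmetric. It is the orthogonal sum of a hyperbolic form and of $(-1)^{n/2}$ times the intersection form on $H^n(X,\RR)$, so $\sigma$ is preserved too. A more general form of this last observation is due to Abuaf \cite{Ab}.

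It remains to check that these three numbers separate the elements of the free module $J_n$. Let $K$ be a K3 surface, $Q$ a quintic threefold and $T$ a sextic fourfold. The triples $(e,\chi(\cO),\sigma)$ for these manifolds are
$$
(24,2,-16),\qquad(-200,0,0),\qquad(2610,2,902).
$$
For $n=2,3,5$ the module $J_n$ has rank one, and $e$ is nonzero on $K$, $Q$ and $K\times Q$. For $n=4$ it has rank two, and the triples of $K\times K$ and $T$ are linearly independent. For $n=6$ it has rank three, and the triples of $Q\times Q$, $K\times K\times K$ and $K\times T$ are linearly independent.
\end{proof}

The same flops give a complete answer for varieties of general type, where the derived invariance is already known. Let
$$
\varphi\colon\Omega\otimes\QQ\to\QQ[x_1,x_2,x_3,x_4]
$$
be the complex elliptic genus of Krichever and H\"ohn. It is obtained by inserting the factor $\exp(kc_1)$ into \eqref{ell}, with $k$ a new variable. It is surjective \cite[Section 3]{To} and invariant under $K$-equivalence \cite{Wa}.

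\begin{proposition}
A rational linear combination of Chern numbers is a derived invariant of smooth projective $n$-folds with nef and big canonical class if and only if it factors through $\varphi$.
\end{proposition}

\begin{proof}
Kawamata \cite{Ka} proved that derived equivalent varieties of general type are $K$-equivalent. This gives the ``if'' part.

The classes $\delta_{m,r}$ lie in the kernel of $\varphi$. By Corollary \ref{enough} they include polynomial generators of $\Omega\otimes\QQ$ in all degrees at least $5$. Comparing dimensions, we see that they generate this kernel as an ideal. So it suffices to show that a derived invariant $f$ vanishes on $[F]\,\delta_{m,r}$ for every basic manifold $F$.

Take $a\geq2$ and a general member of $|-2aK_{F\times Z}|$. Let $Y_a$ and $Y'_a$ be the double covers of $F\times V$ and $F\times V'$ branched along its preimages. They are smooth, and their canonical classes are the pullbacks of $-(a-1)K_{F\times Z}$, so they are nef and big. The branch divisor is transversal to $F\times\Sigma$. Hence $Y_a\dashrightarrow Y_a'$ is a standard flop whose base is the induced double cover of $F\times\Sigma$, and $f(Y_a')=f(Y_a)$.

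The total Chern class of $Y_a$ is the pullback of
$$
c(F\times V)\,\frac{1+ac_1}{1+2ac_1},\qquad c_1=c_1(F\times V),
$$
and similarly for $Y'_a$. Thus $f(Y_a')-f(Y_a)$ is a polynomial in $a$ with constant term $2f([F]\,\delta_{m,r})$. This polynomial vanishes for all $a\geq2$, so its constant term is zero.
\end{proof}

\section{Open questions}\label{sec.open}

The main question is whether the converse in Theorem \ref{derived} holds in every dimension. The first case we cannot treat is $n=7$. There $J_7$ has rank two, while the argument above controls only the Euler number.

Our method says nothing at the prime $2$. The $SU$-cobordism ring has $2$-torsion, and not all of its classes lie in the image of $\partial$, see \cite{CF}. It would be interesting to know whether Calabi--Yau manifolds have birationally invariant characteristic numbers modulo powers of $2$ which are not invariant under general $SU$-flops.

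Finally, Theorem \ref{main} describes the span of all differences of birational manifolds, but not the set of cobordism classes that occur within one birational class. The Kawamata--Morrison cone conjecture predicts that this set is finite. We do not know a direct proof.

\section{Appendix. A lemma on binomial coefficients}

We denote the $p$-adic valuation by $v_p$. The integers $d_{n,j}$ were defined in Proposition \ref{sn}.

\begin{lemma}\label{gcd}
Let $n\geq5$ and let $p$ be an odd prime. Then there is an even integer $j$ with $2\leq j\leq n-2$ such that $v_p(d_{n,j})=v_p(\mu_n)$. Consequently, $\mu_n$ lies in the ideal of $R$ generated by the $d_{n,j}$ with $j$ in this range.
\end{lemma}

\begin{proof}
Put $e=1$ if $n$ is odd and $e=2$ if $n$ is even. Let $N=n-1+e$, which is the odd one of $n$ and $n+1$. Thus $v_p(\mu_n)=1$ if $N$ is a power of $p$, and $v_p(\mu_n)=0$ otherwise. Every even $j$ with $2\leq j\leq N-3$ is in the allowed range.

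Write $(1+t)^{-e}=\sum_i\gamma_it^i$. Then $\gamma_0=1$ and $\gamma_1=-e$. For even $j$ we have $\gamma_j=1$ if $e=1$, and $\gamma_j=j+1$ if $e=2$. So $d_{n,j}$ is the coefficient of $t^j$ in $((1+t)^N-1)(1+t)^{-e}$, that is,
\begin{equation}\label{conv}
d_{n,j}=\sum_{i=1}^j\binom Ni\gamma_{j-i}.
\end{equation}
In particular,
$$
d_{n,2}=\tfrac12N(N-1-2e).
$$
Since $n\geq5$, the number $N-1-2e$ is a positive even integer. Write $N=p^ku$ with $u$ prime to $p$. There are four cases.

\emph{Case 1: $k=1$ and $u=1$.} Here $0<N-1-2e<p$, so $v_p(d_{n,2})=1$.

\emph{Case 2: $k\geq2$ and $u=1$.} Take $j=p^{k-1}+1$, which is at most $N-3$. For $1\leq i\leq j$ we have $v_p\binom Ni=k-v_p(i)$. This equals $1$ for $i=p^{k-1}$ and is at least $2$ for all other $i$. By \eqref{conv},
$$
d_{n,j}\equiv-e\binom N{p^{k-1}}\pmod{p^2},
$$
so $v_p(d_{n,j})=1$.

\emph{Case 3: $k\geq1$ and $u>1$.} Then $u\geq3$, so $j=p^k+1$ is at most $N-3$. We have $(1+t)^N\equiv(1+t^{p^k})^u\pmod p$. Hence only the term $i=p^k$ of \eqref{conv} survives modulo $p$, and $d_{n,j}\equiv-eu\not\equiv0\pmod p$.

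\emph{Case 4: $k=0$.} If $p$ does not divide $d_{n,2}$, we take $j=2$. Otherwise $p$ divides the positive even integer $N-1-2e$. Then $N\geq9$, so $j=4$ is allowed. We also have
$$
N\equiv2e+1,\qquad n-1\equiv e+1\pmod p.
$$
If $e=1$, then $p\neq3$, because $p$ does not divide $N$. Since $n-1\equiv2\pmod p$ and $p\geq5$, the prime $p$ divides $\binom{n-1}4$. Thus $d_{n,4}\equiv-1\pmod p$.

If $e=2$, then $p\neq5$ for the same reason, and $n-1\equiv3\pmod p$. Again $p$ divides $\binom{n-1}4$. This is clear for $p\geq7$, and for $p=3$ it follows from $4\binom{n-1}4=(n-1)\binom{n-2}3$. Thus $d_{n,4}\equiv-5\not\equiv0\pmod p$.

This proves the first claim. It shows that the odd part of the greatest common divisor of the $d_{n,j}$ divides $\mu_n$, which gives the second.
\end{proof}

\end{document}
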